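\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Tight Bounds for Majorized Bayesian Persuasion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A decision maker selects one of $n$ agents with uncertain values in $[1,V]$, and an informed sender reveals information to make the selection fair. Banerjee, Munagala, Shen, and Wang showed that independent per-agent signals give an $O((\log V)/\eps)$-approximation to majorization if the decision maker is $(1+\eps)$-approximately optimal. They also proved a lower bound of $\Omega(\log\log V)$. We close this gap: the optimal factor is $\Theta(1+(\log V)/\eps)$ for all $V>1$ and $\eps\in(0,1]$. We then show that correlating the signals improves the dependence on $\eps$ exponentially. For $V\ge2$ the optimal factor becomes $\Theta(\min\{n,\log(2\min\{n,V\}/\eps)\})$. This guarantee holds for arbitrary joint priors and against all signaling policies, and for product priors it is attained in randomized polynomial time. With an exactly optimal decision maker, the optimal factor is $\Theta(n)$ in both models, for every $V>1$.
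\end{abstract}

\tableofcontents

\section{Introduction}
A committee that hires the candidate with the highest expected quality follows a rule that is easy to defend. Who benefits from this rule, however, depends on what the committee knows. The designer of an application form or a review process can therefore move opportunities between candidates while leaving the rule untouched.

\paragraph{Fairness via Information Revelation.}
Banerjee, Munagala, Shen, and Wang~\cite{BMSW} formulate this design task as Bayesian persuasion~\cite{KG}. A sender observes the agents' values, which lie in $[1,V]$, and sends a separate signal about each agent. A receiver then selects an agent with the highest posterior mean. The sender wants an \emph{$\alpha$-majorized} policy: for every $k$, the $k$ worst-off agents should together get a $1/\alpha$ fraction of the most that any policy gives to its own $k$ worst-off agents.

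The main theorem of~\cite{BMSW} achieves $\alpha=O((\log V)/\eps)$, provided that the receiver accepts any agent within a factor $1+\eps$ of the best. The accompanying lower bound is $(\log\log V)/3$. It is exponentially smaller, and it does not show that the tolerance $\eps$ is needed at all. This leads to our question:
\begin{quote}
What is the best possible approximation to majorization, and how much of the loss is caused by signaling about each agent separately?
\end{quote}

\paragraph{Summary of Results.}
We answer both parts up to absolute constants. The table assumes $V\ge2$ and $\eps\in(0,1]$, and its first two rows take the worst case over $n$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|cc|c}
Setting & Earlier lower bound & Earlier upper bound & This paper\\\hline
Independent signals & $\Omega(\log\log V)$ & $O((\log V)/\eps)$ & $\Theta((\log V)/\eps)$\\
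Correlated signals & $\Omega(\log\log V)$ & open & $\Theta(\log(V/\eps))$\\
Exact receiver, fixed $V$ & $\Omega(1)$ & $n$ & $\Theta(n)$
\end{tabular}
\end{center}
In the first row our contribution is the lower bound, which shows that a better guarantee in terms of $V$ and $\eps$ needs a stronger sender. The second row gives such a guarantee and resolves the first open question of~\cite{BMSW}. It requires no independence in the prior, and $V$ can be replaced by $\min\{n,V\}$. We also resolve the second open question of~\cite{BMSW}: monotone hazard rates do not lead to a constant factor.

\paragraph{Technical Highlight: Blockers and Chains.}
Our main lower bound uses many \emph{blockers}, agents who must all look weak before anyone else can be selected. The sender can tune their signals to a threshold, so that they all fall below it as often as possible. A short inequality (Lemma~\ref{lem:two}) shows that tuning a blocker to one threshold is costly at higher ones. With independent signals these costs multiply, and one scheme can serve only $O(1)$ of the $\Theta((\log V)/\eps)$ relevant thresholds.

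For the upper bound, a minimax argument lets us fix in advance the order of the agents from worst-off to best-off (Lemma~\ref{lem:chain}). It then suffices to serve a chain of sets. Solutions whose total utilities differ by a large factor can share the prior: the smaller one takes the states that it needs, and the receiver's tolerance absorbs the damage to the larger one.

\subsection{Related Work}
\paragraph{Selection via Persuasion.}
The model and the bicriteria notion are those of~\cite{BMSW}. Our instances use their idea of pooling agents at a common posterior mean. Like their lower bound, ours play prefix-sum requirements against a linear budget. Bai, Munagala, Shen, and Zhu~\cite{BMSZ} extend the upper bound for independent signals to polymatroid constraints, and cite $\Omega(\log\log V)$ as the known lower bound. Selecting one agent is a special case, so our lower bounds apply to their setting too.\footnote{The informal theorem in the arXiv version of~\cite{BMSZ} prints the factor as $O(\log\frac V\eps)$. By Theorem~\ref{thm:ind}, for independent signals it has to be read as $O(\frac{\log V}{\eps})$.} Au and Kawai~\cite{AK} study agents who choose their signals strategically.

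\paragraph{Bayesian Persuasion.}
We use the standard fact that a posterior mean is a mean-preserving contraction of the value; see~\cite{GK}. Dughmi and Xu~\cite{DX} give an additive approximation scheme for a single objective and an approximately optimal receiver. Majorization needs multiplicative guarantees on utilities that can be exponentially small, so our algorithm is different. Jia, Wang, and Xu~\cite{JWX} compare independent and joint signals when the receiver cares about a sum of coordinates.

\paragraph{Majorization.}
Approximate majorization was developed in~\cite{GMP,GM}. Goel and Meyerson~\cite{GM} give a generic bound that can be linear in $n$ here, and we borrow their device of grouping optimal prefix sums geometrically. The upper bounds of~\cite{BMSW,BMSZ} rely on exact majorization in flows and polymatroids~\cite{Vei,Tam}, which we do not need.

\section{Our Model and Results}
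There are $n$ agents, whose values $v=(v_1,\dots,v_n)\in[1,V]^n$ are drawn from a commonly known prior. We write $[n]=\{1,\dots,n\}$, $u(S)=\sum_{i\in S}u_i$, and $z^+=\max\{z,0\}$. All constants hidden in asymptotic notation are absolute.

\subsection{Signaling Model}
A \emph{policy} maps $v$ to a random signal $\sigma$, and maps $\sigma$ to a random selected agent. Let $X_i=\E[v_i\mid\sigma]$. The policy has a \emph{$\theta$-approximate receiver} if the selected agent $i$ always satisfies $\theta X_i\ge\max_jX_j$. The receiver is \emph{exact} if $\theta=1$. The utility of agent $i$ is
\[
U_i=\E[v_i\cdot\one\{i\text{ is selected}\}]=\E[X_i\cdot\one\{i\text{ is selected}\}].
\]
For a product prior, an \emph{independent scheme} sends $\sigma=(\sigma_1,\dots,\sigma_n)$, where $\sigma_i$ is generated from $v_i$ alone with its own randomness. An \emph{independent policy} is a lottery over independent schemes, and the receiver sees its outcome. These are the policies of~\cite{BMSW}. We call unrestricted policies \emph{general}.

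\subsection{Fairness via Approximate Majorization}
Let $P_k(u)=\min_{|S|=k}u(S)$, which is a monotone concave function of $u$. Let $Z_k^{\ind}$ and $Z_k^{\gen}$ be the suprema of $P_k(U)$ over independent and general policies, respectively, with an exact receiver.

\begin{definition}[$\alpha$-majorization]
For $\alpha\ge1$, a policy is \emph{$\alpha$-majorized against} $Z\in\{Z^{\ind},Z^{\gen}\}$ if $P_k(U)\ge Z_k/\alpha$ for every $k\in[n]$.
\end{definition}

Such a policy $\alpha$-approximates every nonnegative symmetric concave function of the utilities~\cite{GM}. Let $\alpha_{\ind}(n,V,\eps)$ be the infimum of all $\alpha$ with the following property: every product prior on at most $n$ agents admits an independent policy with a $(1+\eps)$-approximate receiver that is $\alpha$-majorized against $Z^{\ind}$. Define $\alpha_{\gen}(n,V,\eps)$ in the same way, using arbitrary priors, general policies, and $Z^{\gen}$. Both quantities are at most $n$, since we can mix near-optimal policies for $P_1,\dots,P_n$ uniformly.

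\begin{proposition}[\cite{BMSW}]\label{prop:old}
For $V>1$ and $\eps\in(0,1]$, we have $\alpha_{\ind}(n,V,\eps)=O(1+(\log V)/\eps)$.
\end{proposition}

This is stated in~\cite{BMSW} for constant $\eps$. The proof there gives the factor $2(1+\eps)\lceil\log_{1+\eps}V\rceil$ for every $\eps$.

\subsection{Our Results}
\paragraph{Independent Signals.}
Our first theorem shows that neither Proposition~\ref{prop:old} nor the bound $n$ can be improved by more than a constant factor.

\begin{theorem}[Proved in Section~\ref{sec:ind}]\label{thm:ind}
For all $V>1$ and $\eps\in(0,1]$, and all $n\ge1+2(V-1)/\eps$,
\[
\alpha_{\ind}(n,V,\eps)\ge\frac1{256}\left\lfloor\frac{\log V}{4\log(1+\eps)}\right\rfloor,
\qquad\text{and hence}\qquad
\alpha_{\ind}(n,V,\eps)=\Theta\Bigl(1+\frac{\log V}{\eps}\Bigr).
\]
Moreover, $\sup_V\alpha_{\ind}(n,V,\eps)=\Theta(n)$ for all $n\ge1$ and $\eps\in[0,1]$.
\end{theorem}

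\paragraph{Correlated Signals.}
General policies do exponentially better in both $1/\eps$ and $n$, even though they face a stronger benchmark.

\begin{theorem}[Proved in Section~\ref{sec:gen}]\label{thm:gen}
For all $n\ge1$, $V>1$, and $\eps\in(0,1]$,
\[
\alpha_{\gen}(n,V,\eps)=\Theta\left(\min\left\{n,\ \log\Bigl(2+\frac{\min\{n,V-1\}}{\eps}\Bigr)\right\}\right).
\]
The lower bound holds already for product priors. Suppose that the prior has finite support and rational data, and is given either explicitly or as a product of explicit marginals. Then a policy attaining the upper bound can be computed, with high probability, in time polynomial in the input size and $1/\eps$.
\end{theorem}

\paragraph{Exact and Unconstrained Receivers.}
The last theorem covers the two extremes of receiver behavior. It allows general policies and compares them only with the weaker benchmark, so it applies to both models.

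\begin{theorem}[Proved in Section~\ref{sec:warm}]\label{thm:ext}
Let $V>1$. In each case below, there is a product prior on which every general policy that is $\alpha$-majorized against $Z^{\ind}$ obeys the stated bound.
\begin{enumerate}
\item[(a)] With $n$ agents and an exact receiver, $\alpha\ge(n-1)/64$.
\item[(b)] If the policy may select any agent after any signal, $\alpha\ge\lfloor\log_2V\rfloor/16$.
\item[(c)] In the setting of (b) with all marginals having monotone hazard rates, $\alpha\ge(\lfloor\log_2V\rfloor-1)/32$.
\end{enumerate}
\end{theorem}

\section{Warmup: Two Simple Lower Bounds}\label{sec:warm}
\subsection{From a Budget to a Lower Bound}
Each of our instances has $K$ groups whose attainable utilities grow geometrically, and which draw on one common budget. Majorization forces a policy to spend part of this budget on every group.

\begin{lemma}\label{lem:budget}
Let $A_1,\dots,A_K$ be disjoint groups of $m$ agents each. Let $c_1,\dots,c_K>0$ satisfy $c_{k+1}\ge2c_k$. Suppose that, among independent policies with an exact receiver,
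\begin{enumerate}
\item[(I)] for each $k$, some policy gives every agent in $A_k$ utility at least $c_k/m$, and
\item[(II)] some policy gives every agent outside the groups utility at least $c_K/m$.
\end{enumerate}
If a policy is $\alpha$-majorized against $Z^{\ind}$ and satisfies $\sum_kU(A_k)/c_k\le C$, then $\alpha\ge K/(8C)$.
\end{lemma}
\begin{proof}
Fix $k$. For each $\ell\ge k$, run the policy for $A_\ell$ with probability $c_k/(4c_\ell)$. These probabilities sum to at most $1/2$. With the remaining probability, run the policy in (II). Every agent outside $A_1\cup\dots\cup A_{k-1}$ then gets at least $c_k/(4m)$. Any $km$ agents include $m$ such agents, so $Z^{\ind}_{km}\ge c_k/4$.

An $\alpha$-majorized policy therefore has $\sum_{\ell\le k}U(A_\ell)\ge c_k/(4\alpha)$ for every $k$. Dividing by $c_k$ and summing gives
\[
\frac K{4\alpha}\le\sum_{\ell}U(A_\ell)\sum_{k\ge\ell}\frac1{c_k}\le2\sum_\ell\frac{U(A_\ell)}{c_\ell}\le2C.\qedhere
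\]
\end{proof}

When the groups are singletons, we call their members \emph{contestants} and write $U_k$ for the utility of contestant $k$. An agent is \emph{silent} if its signal is constant.

We will use one more kind of signal. Consider an agent with values in $\{1,V\}$ and mean $\mu$, and let $1\le s<V$. If $\mu>s$, the sender can split the prior into the two posterior means $s$ and $V$. If $\mu\le s$, the sender keeps the agent silent. We call this \emph{pooling at $s$}. It makes the posterior mean at most $s$ with probability
\begin{equation}\label{eq:pool}
q_\mu(s)=\min\Bigl\{1,\frac{V-\mu}{V-s}\Bigr\}.
\end{equation}

\subsection{The Two Instances: Proof of Theorem~\ref{thm:ext}}
In the first instance, the budget is the total probability of being selected.

\begin{lemma}\label{lem:groups}
If $V\ge2^K$, there is a product prior on $K2^K$ agents on which every general policy that is $\alpha$-majorized against $Z^{\ind}$ has $\alpha\ge K/16$, however it selects agents.
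\end{lemma}
\begin{proof}
Each group has $m=2^K$ agents. An agent in $A_k$ has value $2^k$ with probability $2^{-k}$, and value $1$ otherwise. All prior means are below $2$.

Reveal the values in $A_k$, keep everyone else silent, and break ties uniformly. With probability at least $1-1/e>1/2$, some agent in $A_k$ has value $2^k$, and then such an agent is selected. By symmetry, (I) holds with $c_k=2^{k-1}$. Condition (II) is vacuous. In any policy, $U(A_k)$ is at most $2^k$ times the probability of selecting from $A_k$. So Lemma~\ref{lem:budget} applies with $C=2$.
\end{proof}

In the second instance, the budget is the small probability that one strong agent has a low value.

\begin{lemma}\label{lem:one}
If $K\ge1$ and $0\le\eps\le2^{-K-1}(V-1)/V$, there is a product prior on $K+1$ agents on which every general policy with a $(1+\eps)$-approximate receiver that is $\alpha$-majorized against $Z^{\ind}$ has $\alpha\ge K/64$.
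\end{lemma}
\begin{proof}
Let $t_k=V-(V-1)2^{-k}$. Contestant $k\in[K]$ has value $t_k$ or $1$ with equal probability, so its mean is at most $t_1$. One blocker has value $1$ with probability $2^{-K}$, and value $V$ otherwise.

Reveal contestant $k$, pool the blocker at $t_k$, keep the others silent, and break ties in favor of contestant $k$. By~\eqref{eq:pool}, this contestant gets at least $(t_k/2)2^{k-K}\ge V2^{k-K}/4=:c_k$. Revealing all values gives the blocker at least $V/2\ge c_K$. Thus (I) and (II) hold.

Now take any policy, and let $\pi_k$ be the probability that it selects contestant $k$. Whenever it does so, the blocker's posterior mean $X$ is at most $(1+\eps)t_k\le V-(V-1)2^{-k-1}$. Since $\E[V-X]=(V-1)2^{-K}$, we get $\sum_k\pi_k2^{-k-1}\le2^{-K}$. Together with $U_k\le V\pi_k$, this gives $\sum_kU_k/c_k\le8$. Apply Lemma~\ref{lem:budget}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
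Part (a) is Lemma~\ref{lem:one} with $\eps=0$ and $K=n-1$. Part (b) is Lemma~\ref{lem:groups} with $K=\lfloor\log_2V\rfloor$.

For (c), let $K=\lfloor\log_2V\rfloor-1$, and give each agent in $A_k$ the density proportional to $e^{-v}$ on $[1,2^{k+1}]$. Its mean is below $2$, and its hazard rate $1/(1-e^{v-2^{k+1}})$ is increasing. Choose the common group size $m$ so large that each $A_k$ contains a value of at least $2^k$ with probability at least $1/2$. The proof of Lemma~\ref{lem:groups} now applies with $c_k=2^{k-1}$ and $C=4$.
\end{proof}

\section{Lower Bound for Independent Signals: Proof of Theorem~\ref{thm:ind}}\label{sec:ind}
The single blocker in Lemma~\ref{lem:one} separates only about $\log(1/\eps)$ thresholds. We now use many blockers to separate thresholds that are a factor $1+\eps$ apart.

\subsection{A Two-Threshold Inequality}
\begin{lemma}\label{lem:two}
Let $X$ be the posterior mean of a value $v$ under any signal. If $s\le t<a$ and $a-t\ge(a-s)/2$, then
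\[
\Pr[X\le s]\cdot\Pr[X\le t]\le\left(\frac{\E[(a-v)^+]}{a-s}\right)^2.
\]
\end{lemma}
\begin{proof}
Pointwise, $(a-X)^+\ge\frac{a-s}2\bigl(\one\{X\le s\}+\one\{X\le t\}\bigr)$. Jensen's inequality gives $\E[(a-X)^+]\le\E[(a-v)^+]$. So the arithmetic mean of the two probabilities is at most $\E[(a-v)^+]/(a-s)$, and the same holds for their geometric mean.
\end{proof}

\subsection{Dependence on the Value Range and the Tolerance}
Define
\[
T=\frac{V+1}2,\qquad K=\left\lfloor\frac{\log T}{2\log(1+\eps)}\right\rfloor,\qquad s_k=\sqrt T\,(1+\eps)^{k-1}\quad(k\in[K+1]).
\]
Since $T\ge\sqrt V$, it suffices to prove $\alpha\ge K/256$, and we may assume $K\ge1$. Note that $1<s_1<\dots<s_{K+1}\le T$. For $k\in[K]$, let
\[
r_k=\frac{V-s_k}{V-s_{k+1}}=1+\frac{\eps s_k}{V-s_{k+1}}.
\]
These ratios increase with $k$, and they are at most $(V-1)/(V-T)=2$. Let $N_k$ be the least integer with $r_k^{N_k}\ge2$. Then $N_1\ge\dots\ge N_K\ge1$ and $r_k^{N_k}<4$.

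\paragraph{The Instance.}
Let $\delta\in(0,V-T)$ be a small number, to be fixed below. The agents have independent values.
\begin{itemize}
\item There are $N_1$ blockers, all with values in $\{1,V\}$. For each $k<K$, exactly $N_k-N_{k+1}$ of them have mean $s_{k+1}$. The other $N_K$ have mean $V-\delta$.
\item Contestant $k\in[K]$ has value $s_k$ with probability $p_k=(s_1-1)/(s_k-1)$, and value $1$ otherwise. Every contestant has mean $s_1$.
\end{itemize}
Bernoulli's inequality gives $N_1\le\lceil1/(r_1-1)\rceil\le1+(V-1)/\eps$ and $K\le(V-1)/\eps$. So the number of agents is within the bound in the theorem.

Let $\mu_j$ be the mean of blocker $j$, and let $Q_k=\prod_jq_{\mu_j}(s_k)$. For $k\in[K]$, exactly $N_k$ blockers have mean at least $s_{k+1}$, and all the others have mean at most $s_k$. Hence
\begin{equation}\label{eq:growth}
Q_{k+1}/Q_k=r_k^{N_k}\in[2,4).
\end{equation}
Set $c_k=s_1Q_k/2$.

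\begin{lemma}\label{lem:bench}
For small enough $\delta$, conditions (I) and (II) of Lemma~\ref{lem:budget} hold with $m=1$.
\end{lemma}
\begin{proof}
Reveal contestant $k$, keep the other contestants silent, pool every blocker at $s_k$, and break ties in favor of contestant $k$. Since $s_k\le s_1^2$, this contestant gets at least
\[
p_ks_kQ_k=s_1Q_k\cdot\frac{1-1/s_1}{1-1/s_k}\ge\frac{s_1Q_k}{1+1/s_1}\ge c_k.
\]
This proves (I). For (II), reveal all values and break ties uniformly. A blocker with value $V$ is selected with probability at least $1/N_1$. So blocker $j$ gets at least $\frac V{N_1}\cdot\frac{\mu_j-1}{V-1}\ge\frac{s_1-1}{N_1}$. This bound does not depend on $\delta$. On the other hand, $c_K\to0$ as $\delta\to0$, because $N_K\ge1$.
\end{proof}

\begin{lemma}\label{lem:spend}
Every independent policy with a $(1+\eps)$-approximate receiver has $\sum_kU_k/c_k\le32$.
\end{lemma}
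\begin{proof}
By linearity, it suffices to consider one independent scheme. Let $G(s)=\prod_j\Pr[X_j\le s]$ be the probability that all blockers have posterior mean at most $s$.

The posterior mean of contestant $k$ is at most $s_k$, so this contestant is selected only if all blockers have posterior mean at most $s_{k+1}$. Its posterior mean is independent of theirs and has expectation $s_1$. Therefore $U_k\le s_1G(s_{k+1})$, and~\eqref{eq:growth} gives
\begin{equation}\label{eq:uk}
\frac{U_k}{c_k}\le8\cdot\frac{G(s_{k+1})}{Q_{k+1}}.
\end{equation}

Fix $k\in[K+1]$. Since $V-T=(V-1)/2\ge(V-s_k)/2$, we can apply Lemma~\ref{lem:two} to each blocker with $(s,t,a)=(s_k,T,V)$. Probabilities are also at most $1$, so
\[
\Pr[X_j\le s_k]\cdot\Pr[X_j\le T]\le q_{\mu_j}(s_k)^2.
\]
Multiplying over the blockers yields $G(s_k)G(T)\le Q_k^2$. We also have $G(s_k)\le G(T)$. If $G(T)=0$, all contestants get zero. Otherwise,
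\[
\frac{G(s_k)}{Q_k}\le\min\Bigl\{\frac{Q_k}{G(T)},\frac{G(T)}{Q_k}\Bigr\}.
\]
The $Q_k$ at least double at each step. So the right-hand side sums to at most $2$ over the indices with $Q_k\le G(T)$, and to at most $2$ over the others. Combining this with~\eqref{eq:uk} proves the lemma.
\end{proof}

Lemma~\ref{lem:budget} with $C=32$ gives $\alpha\ge K/256$. Together with $\alpha\ge1$ and Proposition~\ref{prop:old}, this proves the first part of Theorem~\ref{thm:ind}.

\subsection{Dependence on the Number of Agents}
For the second part, it suffices to take $\eps=1$. For each $K=2^h$ we build an instance with at most $43K$ agents on which $\alpha\ge K/96$. To save agents, we let each blocker act at several thresholds.

\paragraph{The Instance.}
Let $\Lambda=84K$ and $t_k=\Lambda^k$.
\begin{itemize}
\item For each $d\in\{0,\dots,h\}$ and each residue class $J\subseteq[K]$ modulo $2^d$, there are $21$ blockers. Such a blocker $j$ has support $\{1\}\cup\{7t_\ell:\ell\in J\}$, and its distribution is given by
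\[
F_j(k):=\Pr[v_j\le7t_k]=(7/8)^{|\{\ell\in J\,:\,\ell>k\}|}\qquad(0\le k\le K).
\]
There are $21(2K-1)$ blockers in total. Let $Q_k=\prod_jF_j(k)$.
\item Contestant $k\in[K]$ has value $t_k$ with probability $p_k=\delta2^k/(t_kQ_k)$, and value $1$ otherwise.
\item One more agent has the deterministic value $4$.
\end{itemize}
Set $c_k=\delta2^k$, where $\delta>0$ is small enough that all contestants have mean at most $4$.

\paragraph{Analysis.}
For (I), reveal contestant $k$, keep the other contestants silent, and reveal for each blocker only whether $v_j\le7t_k$. We have $\E[v_j\mid v_j\le7t_k]\le7t_k/8+7t_{k-1}\le t_k$. With ties broken in its favor, contestant $k$ gets at least $p_kt_kQ_k=c_k$.

For (II), reveal all values. An agent who is not a contestant is selected whenever it has its largest value and every other agent has its smallest value. The probability of this event stays bounded away from zero as $\delta\to0$, so (II) holds for small $\delta$.

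Now fix an independent scheme with a $2$-approximate receiver, and define
\[
g_{jk}=\Bigl(1-\frac1\Lambda\Bigr)\frac{\Pr[X_j\le2t_k]}{F_j(k)},\qquad g_k=\prod_jg_{jk},
\]
where $j$ ranges over the blockers. Contestant $k$ is selected only if its posterior mean $X$ is at least $2$ and all blockers have posterior mean at most $2t_k$. We have $\E[X\cdot\one\{X\ge2\}]\le2\,\E[X-1]\le2p_kt_k$ and $(1-1/\Lambda)^{42K}\ge1/2$. By independence, $U_k/c_k\le4g_k$.

We bound $\sum_kg_k$ using Lemma~\ref{lem:two} and the estimate $\E[(a-v_j)^+]\le a\Pr[v_j<a]$. Taking $(s,t,a)=(2t_k,2t_k,7t_{k+1})$ gives $g_{jk}\le1$ for every $j$ and $k$.

Next let $k<\ell$, and take any $d\le h$ with $2^d\ge\ell-k$. Let $j$ be a blocker for the class of $\ell$ modulo $2^d$. This class has no element strictly between $k$ and $\ell$, so $\Pr[v_j<7t_\ell]=F_j(k)=\frac78F_j(\ell)$. Taking $(s,t,a)=(2t_k,2t_\ell,7t_\ell)$ gives $g_{jk}g_{j\ell}\le7/8$. There are at least $\log_2(K/(\ell-k))$ choices of $d$, and $(7/8)^{21}<1/16$. Hence
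\[
g_kg_\ell\le\Bigl(\frac{\ell-k}K\Bigr)^4.
\]
Among any $r\ge2$ indices, two are within distance $K/(r-1)$. So the $r$-th largest of the $g_k$ is at most $(r-1)^{-2}$, and $\sum_kg_k\le1+\pi^2/6<3$. Lemma~\ref{lem:budget} with $C=12$ gives $\alpha\ge K/96$, which completes the proof of Theorem~\ref{thm:ind}.

\section{Majorization with Correlated Signals: Proof of Theorem~\ref{thm:gen}}\label{sec:gen}
Let $R=\min\{n,V-1\}$. The lower bound follows from Section~\ref{sec:warm}. Lemma~\ref{lem:groups} with $K=\lfloor\frac12\log_2\min\{n,V\}\rfloor$ gives $\Omega(\log\min\{n,V\})$, and Lemma~\ref{lem:one} gives $\Omega(\min\{n,\log\frac{V-1}{\eps V}\})$. Since $\alpha_{\gen}\ge1$ and $R/\eps\le2\min\{n,V\}\cdot\frac{V-1}{\eps V}$, these two bounds imply the claimed one.

For the upper bound we work with direct recommendations. A \emph{rule} is a measurable map $x\colon[1,V]^n\to\R^n_{\ge0}$ with $\sum_ix_i(v)\le1$. Here $x_i(v)$ is the probability of recommending agent $i$ in state $v$. Let $u_i(x)=\E[v_ix_i]$. The rule is \emph{$\theta$-obedient} if
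\[
\E[v_jx_i]\le\theta\,\E[v_ix_i]\qquad\text{for all }i,j.
\]
Obedience is preserved by averaging rules, and by multiplying any coordinate by a constant in $[0,1]$.

The selection probabilities of a policy with a $\theta$-approximate receiver form a $\theta$-obedient rule with the same utilities. Conversely, given a $\theta$-obedient rule, assign the unused probability in each state to an agent of highest value. This preserves obedience and lowers no utility. Announcing only the recommended agent then gives a policy with a $\theta$-approximate receiver. We may therefore work with rules throughout. Let $Z_k^\theta$ be the supremum of $P_k(u(x))$ over $\theta$-obedient rules, so that $Z_k^1=Z_k^{\gen}$.

\subsection{Reduction to Chains}
An ordering of the agents defines a \emph{chain} $S_1\subset\dots\subset S_n$, where $S_k$ contains the first $k$ agents. The next lemma combines the minimax theorem with the summation by parts that underlies the greedy algorithm for polymatroids.

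\begin{lemma}\label{lem:chain}
Let $\mathcal B\subseteq\R^n_{\ge0}$ be nonempty and bounded, and let $Z_k=\sup_{b\in\mathcal B}P_k(b)$. Let $\mathcal U\subseteq\R^n_{\ge0}$ be convex. Suppose that for every chain, some $u\in\mathcal U$ has $u(S_k)\ge Z_k/\alpha$ for all $k$. Then some $u\in\mathcal U$ has $P_k(u)\ge Z_k/\alpha$ for all $k$.
\end{lemma}
\begin{proof}
Put $P_0=Z_0=0$. Each sequence $k\mapsto P_k(b)$ is convex, and hence so is $k\mapsto Z_k$. The increments $z_k=Z_k-Z_{k-1}$ are therefore nondecreasing. Let $\Pi$ be the convex hull of the permutations of $z$. By concavity, $P_k(y)\ge Z_k$ for all $y\in\Pi$.

Choose one vector $u$ for each chain as in the hypothesis, and let $\mathcal U_0\subseteq\mathcal U$ be the convex hull of these $n!$ vectors. Given a probability vector $w$, order the agents by decreasing $w_i$. Take the vector $u$ for this chain, and let $y\in\Pi$ assign $z_k$ to the $k$-th agent. In this order, all prefix sums of $\alpha u-y$ are nonnegative. Summation by parts gives $w\cdot(\alpha u-y)\ge0$.

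By the minimax theorem, a single pair $(u,y)\in\mathcal U_0\times\Pi$ satisfies $w\cdot(\alpha u-y)\ge0$ for all $w$. Thus $\alpha u\ge y$ in every coordinate, and $\alpha P_k(u)\ge P_k(y)\ge Z_k$.
\end{proof}

\subsection{Serving a Chain}
The case $\theta=1$ of the next proposition, together with $\alpha_{\gen}\le n$, gives the upper bound in Theorem~\ref{thm:gen}. The algorithm will also need $\theta>1$.

\begin{proposition}\label{prop:exist}
Let $\eps\in(0,1]$, $1\le\theta\le1+\eps$, and $L=\lceil\log_2(8+32R/\eps)\rceil$. For every prior, some $(\theta+\eps)$-obedient rule $x$ has $P_k(u(x))\ge Z^\theta_k/(4L)$ for all $k$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:chain}, it suffices to fix a chain and find a $(\theta+\eps)$-obedient rule that gives each $S_k$ total utility at least $Z_k^\theta/(4L)$.

\medskip\noindent\emph{Step 1: a price for each state.}
Let $d(v)=\max_jv_j-\min_jv_j$ and $f(v)=\max_jv_j+d(v)/\eps$. For a $\theta$-obedient rule $x$, we have $\E[d\,x_i]\le(V-1)u_i(x)$, because $v_i\ge1$. We also have $\E[d\,x_i]\le\sum_j\E[v_jx_i]\le2n\,u_i(x)$. Since $f\le v_i+2d/\eps$, it follows that
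\begin{equation}\label{eq:price}
\E[fx_i]\le(1+4R/\eps)\,u_i(x)\le2^{L-3}u_i(x).
\end{equation}

\noindent\emph{Step 2: one rule for each scale.}
If $Z_k^\theta>0$, the \emph{scale} of $k$ is the integer $\ell$ with $2^\ell<Z_k^\theta\le2^{\ell+1}$. For each scale $\ell$ that occurs, take the least $k$ of that scale. Some $\theta$-obedient rule has $P_k>2^\ell$, and so it gives $S_k$ total utility above $2^\ell$. Set its coordinates outside $S_k$ to zero and scale it down. This yields a $\theta$-obedient rule $x^\ell$ whose total utility is exactly $2^\ell$. For every $k$ of scale $\ell$, it recommends only agents in $S_k$. Let $y^\ell=\sum_ix_i^\ell$.

\medskip\noindent\emph{Step 3: combining distant scales.}
Fix a residue modulo $L$. In this step and the next, we consider only scales with this residue. We give priority to smaller scales by defining, in each state,
\[
r^\ell=\min\Bigl\{1,\sum_{\ell'<\ell}y^{\ell'}\Bigr\},\qquad\tilde x^\ell=(1-r^\ell)\,x^\ell.
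\]
We have $(1-r^\ell)y^\ell\le\min\{1,r^\ell+y^\ell\}-r^\ell$, and the right-hand sides telescope to at most $1$. Thus $\sum_\ell\tilde x^\ell$ is a rule.

Let $e_i^\ell=\E[f\,r^\ell x_i^\ell]$ be the price of what agent $i$ loses at scale $\ell$. Using $y^\ell\le1$ and~\eqref{eq:price},
\begin{equation}\label{eq:loss}
\sum_ie_i^\ell\le\E[f\,r^\ell]\le\sum_{\ell'<\ell}\E[fy^{\ell'}]\le2^{L-3}\cdot2^{\ell-L+1}=2^{\ell-2}.
\end{equation}

\noindent\emph{Step 4: restoring obedience.}
Since $f\ge v_i$, we have $u_i(\tilde x^\ell)\ge u_i(x^\ell)-e_i^\ell$. Keep the coordinate $\tilde x_i^\ell$ if $e_i^\ell\le u_i(x^\ell)/2$, and replace it by zero otherwise. A kept coordinate has $e_i^\ell\le u_i(\tilde x^\ell)$. Moreover, $\theta v_i-v_j\le\eps v_i+d\le\eps f$. Since $x^\ell$ is $\theta$-obedient, a kept coordinate satisfies
\[
\E[(v_j-\theta v_i)\tilde x_i^\ell]\le\E[(\theta v_i-v_j)\,r^\ell x_i^\ell]\le\eps e_i^\ell\le\eps\,u_i(\tilde x^\ell)\qquad\text{for all }j.
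\]
So the sum of the kept coordinates over all scales in the residue class is a $(\theta+\eps)$-obedient rule.

Whether or not its coordinate is kept, agent $i$ retains at least $u_i(x^\ell)-2e_i^\ell$ from scale $\ell$. By~\eqref{eq:loss}, the total retained from scale $\ell$ is at least $2^{\ell-1}$.

\medskip
Finally, average the resulting rules over the $L$ residues. If $k$ has scale $\ell$, then $S_k$ gets at least $2^{\ell-1}/L\ge Z_k^\theta/(4L)$.
\end{proof}

\subsection{Polynomial-Time Algorithm}
We have $P_k(u)=\max_{t}\{kt-\sum_i(t-u_i)^+\}$. For an explicit prior, linear programs of polynomial size therefore compute each $Z_k^1$, and then the $(1+\eps)$-obedient rule with the best factor, as in~\cite{GM}.

A product prior has exponentially many states. We handle it by the standard technique of running the ellipsoid method on the dual with an approximate separation oracle (see~\cite{CV}). The oracle rounds a knapsack constraint and samples by dynamic programming, following Dyer~\cite{Dyer}.

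Let $\delta=\eps/18$ and $\kappa=(1+\delta)^3$, so that $\kappa-1\ge\eps/6$ and $\kappa^3\le1+\eps$. Fix $\theta\in[1,2]$. For nonnegative rational multipliers $w=(w_i)$ and $\lambda=(\lambda_{ij})_{i\ne j}$, define
\[
a_i=w_i+\theta\sum_{j\ne i}\lambda_{ij},\qquad b_i(v)=\sum_{j\ne i}\lambda_{ij}v_j,\qquad H(w,\lambda)=\E\Bigl[\max_i\,(a_iv_i-b_i(v))^+\Bigr].
\]
Every $\theta$-obedient rule $x$ satisfies
\begin{equation}\label{eq:weak}
w\cdot u(x)\le\sum_i\E[(a_iv_i-b_i)x_i]\le H(w,\lambda).
\end{equation}
A \emph{column} is an efficiently computable rule $x$ together with a nonnegative matrix $M$ such that $M_{ii}\le\E[v_ix_i]$, and $M_{ij}\ge\E[v_jx_i]$ for $j\ne i$. Its \emph{score} at $(w,\lambda)$ is
\[
\sum_i\Bigl(\kappa a_iM_{ii}-\sum_{j\ne i}\lambda_{ij}M_{ij}\Bigr),
\]
which is linear in $(w,\lambda)$.

\begin{lemma}\label{lem:oracle}
Given $(w,\lambda)$, we can find a column of score at least $H(w,\lambda)/2$ in randomized polynomial time, with exponentially small failure probability. The bit length of $M$ has a polynomial bound that does not depend on $(w,\lambda)$.
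\end{lemma}
\begin{proof}
If $a_i=0$, let $B_i=\varnothing$. Otherwise, let
\[
B_i=\Bigl\{v:\ \sum_{j\ne i}\Bigl\lfloor\frac{n\lambda_{ij}v_j}{\delta a_iv_i}\Bigr\rfloor\le\frac n\delta\Bigr\}.
\]
This set contains all states with $a_iv_i>b_i(v)$, and all of its states satisfy $b_i(v)\le(1+\delta)a_iv_i$.

The rule $x$ flips a fair coin. On heads, it recommends the first maximizer of $a_iv_i-b_i(v)$ if the maximum is positive. On tails, it draws $i$ uniformly and recommends $i$ if $v\in B_i$. Thus $x_i$ vanishes outside $B_i$, and it lies in $[1/(2n),1]$ on $B_i$.

To estimate $\E[v_jx_i]$, reweight the marginal of agent $j$ by $v_j/\E[v_j]$. Call the resulting product distribution $D'$. Then
\[
\E[v_jx_i]=\E[v_j]\cdot\Pr_{D'}[B_i]\cdot\E_{D'}[x_i\mid B_i],
\]
where the product is zero if $\Pr_{D'}[B_i]=0$. For fixed $v_i$, membership in $B_i$ says that a sum of independent nonnegative integers is at most $n/\delta$. Dynamic programming over the partial sums therefore computes $\Pr_{D'}[B_i]$ and samples from $D'$ conditioned on $B_i$. The last factor is the mean of a variable in $[1/(2n),1]$. By Hoeffding's inequality, polynomially many samples estimate it with relative error $\delta/10$.

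Shift the diagonal estimates down and the others up, and round them. This gives a column whose entries are within a factor $1+\delta$ of the true values. Each nonzero true value lies between $p/(2n)$ and $V$, where $p$ is the least probability of a state in the support. So the rounding needs only polynomially many bits, regardless of $(w,\lambda)$.

The score of this column is at least
\[
(1+\delta)\sum_i\E\bigl[\bigl((1+\delta)a_iv_i-b_i\bigr)x_i\bigr].
\]
Every integrand is nonnegative, and the recommendations made on heads contribute at least $H(w,\lambda)/2$.
\end{proof}

\begin{lemma}\label{lem:solve}
Let $\tau_1,\dots,\tau_n\ge0$ be rational targets, not all zero, and let $\phi(u)=\min_{k:\tau_k>0}P_k(u)/\tau_k$. Let $\OPT$ be the maximum of $\phi(u(x))$ over $\theta$-obedient rules. In polynomial time, with high probability, we can find a $\kappa\theta$-obedient rule $x$ and a number $\gamma$ with $\OPT/8\le\gamma\le\phi(u(x))$.
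\end{lemma}
\begin{proof}
We have $\phi(u)=\min_{w\in W}w\cdot u$, where $W$ is the convex hull of the vectors $\one_S/\tau_{|S|}$ with $\tau_{|S|}>0$. Linear functions can be optimized over $W$ by sorting, so $W$ has a polynomial-time separation oracle~\cite{GLS}.

For a finite family of columns $(x^c,M^c)$, consider the linear program
\[
\max\Bigl\{\phi\Bigl(\kappa\sum_c\rho_c\operatorname{diag}M^c\Bigr):\ \rho\ge0,\ \sum_c\rho_c\le1,\ \sum_c\rho_c(\kappa\theta M^c_{ii}-M^c_{ij})\ge0\ \ \forall i\ne j\Bigr\}.
\]
Let $\nu$ be its value. An optimal $\rho$ gives a $\kappa\theta$-obedient rule $x=\sum_c\rho_cx^c$ with $\phi(u(x))\ge\nu/\kappa=:\gamma$. Since $\kappa\le2$, it suffices to find polynomially many columns with $\nu\ge\OPT/4$. By duality, for $\zeta>0$ we have $\nu\le\zeta$ if and only if there are $w\in W$ and $\lambda\ge0$ at which every column in the family has score at most $\zeta$.

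For a guess $\zeta>0$, run the ellipsoid method on this dual system and generate the columns as they are needed. At a query point with $w\in W$ and $\lambda\ge0$, call Lemma~\ref{lem:oracle}. If the column has score above $\zeta$, add it to the family and use it as a cut. Otherwise, abandon the guess. All cuts have polynomially bounded bit length, so the run takes polynomial time~\cite{GLS}.

If $\zeta<\OPT/2$, then~\eqref{eq:weak} shows that the guess is never abandoned. Every query point is cut off, and so the run certifies that the generated system is infeasible. Hence $\nu>\zeta$.

Finally, $\OPT$ is the value of a linear program over mixtures of deterministic rules. This program has polynomially many constraints, and its coefficients have polynomial bit length. So $\OPT$ is zero or lies in $[2^{-N},2^N]$, for a polynomially bounded $N$. Try every power of two in $[2^{-N-2},2^N]$ as $\zeta$, and keep all generated columns. If $\OPT>0$, one guess lies in $[\OPT/4,\OPT/2)$, which gives $\nu\ge\OPT/4$.
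\end{proof}

\paragraph{Final Algorithm.}
\begin{itemize}
\item For each $k$, apply Lemma~\ref{lem:solve} with $\theta=1$ and $\phi=P_k$. This gives a number $\gamma_k$ with $Z_k^1/8\le\gamma_k\le Z_k^\kappa$.
\item Apply Lemma~\ref{lem:solve} with $\theta=\kappa^2$ and targets $\tau_k=\gamma_k$. Output the policy given by the resulting rule.
\end{itemize}

\paragraph{Analysis.}
Apply Proposition~\ref{prop:exist} with $\theta=\kappa$ and with $\kappa-1$ in place of $\eps$. Since $2\kappa-1\le\kappa^2$, some $\kappa^2$-obedient rule has $P_k\ge\gamma_k/\beta$ for all $k$, where $\beta=O(\log(2+R/\eps))$. The average of the $n$ rules from the first step has the same property with $n$ in place of $\beta$. The output is therefore $\kappa^3$-obedient, and it has $P_k\ge Z_k^1/(64\min\{n,\beta\})$ for all $k$. As $\kappa^3\le1+\eps$, this completes the proof of Theorem~\ref{thm:gen}.

\section{Open Directions}
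For general policies, we have determined the order of the optimal factor jointly in $n$, $V$, and $\eps$. For independent policies, we have determined it when either $n$ or $V$ is large enough. We have not determined it when both are restricted, and in particular we leave open whether it is always $\Theta(\min\{n,1+(\log V)/\eps\})$.

Two further questions concern special cases and extensions. Under monotone hazard rates, the factor for independent signals lies between $\Omega(\log V)$ and $O((\log V)/\eps)$, and its dependence on $\eps$ is open. It is also open whether the improvement from correlated signals extends to the polymatroid constraints of~\cite{BMSZ}.

\end{document}
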